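\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Td}{\operatorname{Td}}

\begin{document}

\title{Lines, the first Pontryagin class and Hamiltonian $S^1$-actions on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Lindsay's question of which complete intersections carry a symplectic form with a Hamiltonian $S^1$-action. In every complex dimension at least three we show that, among symplectic forms of non-zero Todd genus, only projective spaces and quadrics occur. No assumption is made on the fixed point set. We remove the hypothesis on the Todd genus for non-Fano complete intersections, for actions with isolated fixed points, in complex dimensions up to five, and in high dimensions for each fixed multidegree, apart from even-dimensional intersections of two quadrics. The main step is an inequality between $c_1$ and $p_1$, which comes from localizing the spheres of minimal area.
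\end{abstract}

\section{Introduction}

By a theorem of Benoist \cite{B}, a smooth complete intersection of complex dimension at least two has infinitely many automorphisms only if it is a projective space or a quadric. One would like to know whether this is a fact of algebraic geometry, or whether it is already visible to symplectic topology. In complex dimension three Dessai and Wiemeler \cite{DW} proved the corresponding statement even for smooth circle actions. Rigidity of this kind is delicate: there are simply connected projective threefolds with trivial or ample canonical bundle which have smooth circle actions \cite{HLLS}. The symplectic problem was posed by Lindsay \cite[Question 1.1]{L2}.

\begin{question}\label{ques}
Which complete intersections carry a symplectic form admitting a non-trivial Hamiltonian $S^1$-action?
\end{question}

We write $X=X_n(d_1,\dots,d_r)$ for a smooth complete intersection of complex dimension $n$, with all $d_i\geq2$. Lindsay \cite{L1,L2} showed that only projective spaces, quadrics and $X_{2m}(2,2)$ can occur if $n=4$, or if $n\geq3$ and no fixed component has positive complex dimension of the same parity as $n$. He excluded $X_{2m}(2,2)$ for GKM torus actions preserving a form homotopic to the Fubini--Study form. For circle actions this case was left open, even when $n=4$ and the fixed points are isolated.

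\textbf{Symplectic $S^1$-actions on complete intersections.} Our first result has no hypothesis on the fixed point set and holds in all dimensions $n\geq3$.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a closed symplectic manifold homeomorphic to a complete intersection $X$ of complex dimension $n\geq3$, and suppose that it has a non-trivial symplectic $S^1$-action. If the Todd genus of $(M,\omega)$ is non-zero, then $X$ is a projective space or a quadric.
\end{theorem}

Both of these manifolds have such actions, and the restriction on $n$ is needed because $X_2(3)$ and $X_2(2,2)$ are diffeomorphic to toric surfaces. The form $\omega$ need not be related to the complex structure of $X$, so its Chern classes and Gromov--Witten invariants are not known in advance. In many cases the Todd genus can be left out as well.

\begin{theorem}\label{uncond}
Theorem \ref{main} holds without the hypothesis on the Todd genus in each of the following cases.
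\begin{enumerate}[(a)]
\item $X$ is not Fano, or $c_1(M,\omega)=\pm c_1(X)$.
\item The minimum or the maximum of the Hamiltonian has complex dimension at most $2$. This includes all actions with isolated fixed points.
\item $n\leq5$.
\item $n\geq4\sum_i(d_i^2-1)$, and $X$ is not of the form $X_{2m}(2,2)$.
\end{enumerate}
\end{theorem}

Part (c) answers Question \ref{ques} completely in real dimensions $8$ and $10$, and part (b) settles the case left open by \cite[Corollary 1.4]{L2}. We do not answer the question in full. What remains is the possibility of a form of Todd genus zero on a Fano complete intersection not covered by (c) or (d), with both extremal components of complex dimension at least $3$. We know of no example.

\textbf{An inequality between $c_1$ and $p_1$.} Both theorems rest on a statement which does not mention complete intersections. Let $(M,\omega)$ be closed and simply connected, of dimension $2n\geq6$, and put $x=[\omega]$. We say that $M$ is of \textbf{Lefschetz type} if $x$ is integral, $H^*(M,\Z)$ agrees with $\Z[x]$ in degrees less than $n$, and $p_1(M)$ is a rational multiple of $x^2$. We then write
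$$c_1(M)=\iota x,\qquad p_1(M)=\rho x^2,\qquad D=n+1-\iota,\qquad E=n+1-\rho .$$
The Fubini--Study form on $X$ has $D=\sum(d_i-1)$ and $E=\sum(d_i^2-1)$. Thus it satisfies $E\geq3D$. A circle action forces the opposite inequality.

\begin{theorem}\label{ineq}
Let $M$ be of Lefschetz type with $b_n(M)>n$, and suppose that it has a non-trivial Hamiltonian $S^1$-action.
\begin{enumerate}[(a)]
\item If some fixed component does not have the Betti numbers of a projective space, then $E\leq3D$, and equality is possible only if $D\leq1$.
\item If every fixed component has the Betti numbers of a projective space and $\iota\geq n-1$, then $b_n(M)\leq n+2$.
\end{enumerate}
\end{theorem}

The proof uses the equivariant class of the pairs of points that lie on a holomorphic sphere of area one. This class has degree $2D$.Comparing weights modulo the order of an isotropy group shows that a point of the minimum cannot be joined by such a sphere to the highest fixed components. These zeros determine the class, so the minimum \emph{is} joined to the lower ones. In this way we produce large isotropy submanifolds, and on them the localization of $p_1$ gives the inequality.

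Several ingredients have a history. Dessai and Wiemeler localize $x$ and $p_1$ in \cite{DW}. The use of large weights together with $c_1$ appears in work of Jang--Tolman \cite{JT} and Li \cite{Li}, and two-level submanifolds are studied by Li--Tolman \cite{LT}. The link between $\iota$ and the zeros of the Hilbert polynomial is due to Hattori \cite{Ha}; see also \cite{S}. Localization on spaces of curves goes back to Kontsevich \cite{Ko}, and was applied to Hamiltonian circle actions by McDuff--Tolman \cite{MT}.

\section{Preliminaries}

From now on, dimensions of submanifolds are complex, and cohomology has rational coefficients unless stated otherwise.

\subsection{Hamiltonian $S^1$-actions}

Let $x=[\omega]$ be integral, and let $S^1=\mathbb R/\Z$ act non-trivially, but not necessarily effectively. We choose the sign of the Hamiltonian $H$ so that the weights at its minimum are non-negative.

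A fixed component $G$ has $n$ weights, zeros included. Let $\Gamma(G)$ be their sum, $Q(G)$ the sum of their squares, and $\lambda_G$ the number of negative ones, which we call the index. Set
$$a_G=H(G),\qquad k_G=\dim G+1,\qquad I_G=\{\lambda_G,\dots,\lambda_G+k_G-1\}.$$
We denote by $N_w(G)$ the component of $M^{\Z_w}$ containing $G$. The following facts are standard. They apply to each $N_w(G)$ as well as to $M$.

\begin{lemma}\label{standard}
\begin{enumerate}[(a)]
\item \cite{Ki} The function $H$ is perfect and equivariantly perfect, and its extrema are connected. In particular $b_i(M)=\sum_G b_{i-2\lambda_G}(G)$.
\item \cite[Lemma 3.1]{T} We have $\lambda_G\leq\sum_{a_{G'}<a_G}k_{G'}$.
\item \cite{T,LT} If $G'\subset N_w(G)$, then $w$ divides $a_G-a_{G'}$, and the weights at $G$ and $G'$ agree modulo $w$.
\item \cite[Section 5.7]{HBJ} The Todd genus of $M$ equals that of either extremum.
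\end{enumerate}
\end{lemma}

By (c), a weight $w>0$ at $G$ leads to a higher component of $N_w(G)$, at a distance divisible by $w$. The same holds downwards for negative weights.

Let $t$ be the generator of $H^2(BS^1,\Z)$. We keep the name $x$ for the equivariant extension with $x|_G=x_G-a_Gt$, where $x_G=[\omega|_G]$. The class $\ell_G=x+a_Gt$ is integral, and $\ell_G^{k_G}$ vanishes on $G$.

\subsection{Manifolds of Lefschetz type}

Until the end of Section \ref{typeB}, $M$ is as in Theorem \ref{ineq}. We write $F_0$ and $F_n$ for the minimum and the maximum, and put $k=k_{F_0}$, $k'=k_{F_n}$. Since $H^2_{S^1}(M)$ is spanned by $x$ and $t$, restricting the equivariant classes $c_1$ and $p_1$ to fixed points gives
\begin{equation}\label{sums}
\Gamma(G)=\text{const}-\iota a_G,\qquad Q(G)=\rho a_G^2+\rho_1a_G+\rho_0 ,
\end{equation}
with $\rho_0,\rho_1$ independent of $G$. As $\Gamma(F_0)>0>\Gamma(F_n)$, we have $\iota>0$.

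All even Betti numbers of a fixed component are positive. So each $j\neq n/2$ in $\{0,\dots,n\}$ lies in exactly one $I_G$, and we write $a_j$ and $\ell_j$ for the corresponding $a_G$ and $\ell_G$.

\begin{lemma}\label{structure}
The components with $\lambda_G<n/2$ lie at distinct levels, in the order of their intervals, and below all other components. The same holds for the reversed action. Moreover, the action is of one of two types.
\begin{enumerate}[(A)]
\item There is a component $F$ of dimension $f\geq1$ and index $\lambda=(n-f)/2\geq1$ with $b_f(F)=b_n(M)$. Its other Betti numbers are those of $\CP^f$. Every other component has the Betti numbers of a projective space, and its interval lies in $[0,\lambda)$ or in $(n-\lambda,n]$. We call these components lower and upper respectively.
\item $n=2m$, and every component has the Betti numbers of a projective space. The $b_n(M)$ components with $m\in I_G$ are isolated points, which we call middle points, with at most two exceptions. One exception may have $\lambda_G<m=\max I_G$ and lies below the middle points. The other may have $\lambda_G=m<\max I_G$ and lies above them.
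\end{enumerate}
\end{lemma}

\begin{proof}
Go up through the critical levels. Suppose that the intervals met so far partition $\{0,\dots,j-1\}$, where $j<n/2$. A component at the next level has index at most $j$ by Lemma \ref{standard}(b), and at least $j$ because the smaller values are taken. It is therefore the only component at its level. This proves the first claim. It follows that if $\lambda_G<n/2<\max I_G$, then no other interval contains $n/2$.

Suppose that $b_i(F)\neq b_i(\CP^f)$ for a component $F$ of dimension $f$. By Lemma \ref{standard}(a) and Poincar\'e duality, $2\lambda_F+i=n=2\lambda_F+2f-i$. So $i=f$, and the action is of type A. If there is no such component, then $n$ is even. No interval can then contain $m$ in its interior, as this would give $b_n(M)=1$. So the action is of type B.
\end{proof}

The integral cohomology enters through the next lemma.

\begin{lemma}\label{integral}
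Let $0\leq i<k_G$ and $2(\lambda_G+i)<n$. Then $\prod_{j<\lambda_G}\ell_j$ restricts on $G$ to $\pm$ the equivariant Euler class of the negative normal bundle. Moreover, $x_G^i$ takes the value $1$ on some integral homology class of $G$.
\end{lemma}

\begin{proof}
Let $M^-\subset M^+$ be the sublevel sets just below and just above $a_G$. The set $M^-$ is covered by open sets which deform equivariantly into its fixed components, so $\prod_{j<\lambda_G}\ell_j$ vanishes on $M^-$. On $M^+$ this product is therefore $\mu$ times the Thom class of the negative normal bundle, for some $\mu\in\Z$.

The class $x^{\lambda_G+i}$ takes the value $1$ on an integral homology class of $M$. That class comes from $M^+$, because all higher components have index greater than $\lambda_G+i$. The Thom isomorphism now gives $1=\mu\langle x_G^i,z\rangle$ for an integral class $z$ of $G$.
\end{proof}

\subsection{Complete intersections}

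By the Lefschetz hyperplane theorem and the topological invariance of rational Pontryagin classes, the manifold in Theorem \ref{main} is of Lefschetz type once $\omega$ is rescaled. Its action is Hamiltonian, and $E=\sum(d_i^2-1)$. We put $\iota_X=n+1-\sum(d_i-1)$.

\begin{lemma}\label{betti}
If $n\geq3$ and $X$ is not a projective space or a quadric, then $b_n(X)>n$. Also $b_{2m}(X_{2m}(2,2))=2m+4$.
\end{lemma}

\begin{proof}
The adjunction formula gives $\sum_n\chi(X_n)z^n=(1-z)^{-2}\prod_i d_i/(1+(d_i-1)z)$. So the primitive Betti numbers $(-1)^n(\chi(X_n)-n-1)$ have generating function
$$\sum_{\emptyset\neq J\subset\{1,\dots,r\}}(1+z)^{|J|-2}\prod_{i\in J}\frac{d_i-1}{1-(d_i-1)z}.$$
In the coefficient of $z^n$, the term $J=\{i\}$ contributes $(d_i-1)((d_i-1)^{n+1}+(-1)^n)/d_i$. This is non-negative, and it exceeds $n$ if $d_i\geq3$. Each term with $|J|\geq2$ contributes at least $n+1$. Both claims follow.
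\end{proof}

\begin{lemma}\label{todd}
If $M$ is homeomorphic to $X$ and $0<\iota<\iota_X$, then $\Td(M)=0$.
\end{lemma}

\begin{proof}
Comparing $w_2$ shows that $j=(\iota-\iota_X)/2$ is an integer, and $-\iota_X<j<0$. By Riemann--Roch and Kodaira vanishing,
$$\Td(M)=\int_M\hat A(M)e^{\iota x/2}=\chi(X,\mathcal O(j))=0.\qedhere$$
\end{proof}

We also need the invariant $I_{JR}=\sigma-\sum_i(b_{4i}-b_{4i+2})$, where $\sigma$ is the signature. Lindsay \cite[Proposition 3.2]{L2} proved that $I_{JR}(M)=\sum_G(-1)^{\lambda_G}I_{JR}(G)$. Hence $I_{JR}(M)=0$ for an action of type B.

\begin{theorem}[{\cite[Corollary 6.1]{LW}}]\label{lw}
If $n\geq4$ is even and $I_{JR}(X)=0$, then $X$ is a projective space, a quadric or $X_n(2,2)$.
\end{theorem}

\section{Lines through the minimum}

A \textbf{line} is a holomorphic sphere of area one, for a compatible almost complex structure. In this section we use lines to locate isotropy submanifolds. Every statement has a counterpart for the reversed action, with the same class $B$ below.

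Let $G\neq F_0$ be a fixed component, and put $\Delta=a_G-a_0$ and $N=N_\Delta(F_0)$. Suppose that $G\subset N$. By Lemma \ref{standard}(c), $G$ lies at the first critical level of $N$ above $F_0$, and its negative weights in $N$ all equal $-\Delta$. Let $\kappa$ be their number. Then $1\leq\kappa\leq k$ by Lemma \ref{standard}(b).

Fix an invariant compatible metric, and let $Y$ be the space of circle orbits of gradient trajectories in $N$ from $F_0$ to $G$. It has endpoint maps $e_0:Y\to F_0$ and $e_1:Y\to G$. The map $e_1$ is the projectivized negative normal bundle of $G$ in $N$, with fibre $\CP^{\kappa-1}$.

Consider the sphere bundle of this negative normal bundle. Its inclusion in $M$ is equivariantly homotopic to both endpoint maps, and its equivariant cohomology is $H^*(Y)$. Hence
\begin{equation}\label{taut}
e_1^*x_G-e_0^*x_{F_0}=\Delta t\quad\text{in }H^2(Y).
\end{equation}
Here $\Delta t$ is the first Chern class of a circle bundle, and it restricts to $\pm$ the hyperplane class on the fibres of $e_1$.

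The next proposition is proved in the appendix.

\begin{proposition}\label{lines}
There is a class $B\in H^{2D}_{S^1}(M\times M)$, symmetric in the two factors, with the following properties.
\begin{enumerate}[(a)]
\item For a fixed point $y$ put $\beta_y=B|_{\{y\}\times M}$. Its image $\beta\in H^{2D}(M)$ does not depend on $y$, and $\int_M\beta\alpha$ is the Gromov--Witten invariant counting lines through a point and a cycle dual to $\alpha$.
\item If $G\not\subset N$, then $B|_{F_0\times G}=0$.
\item If $G\subset N$, then $B|_{F_0\times G}=(e_0,e_1)_*\epsilon$ for a homogeneous unit $\epsilon\in H^*(Y)[t,t^{-1}]$.
\end{enumerate}
\end{proposition}

From now on $y$ is a point of $F_0$.

\begin{lemma}\label{nonzero}
The class $\beta_y$ is non-zero at a point of $G$ if and only if $G\subset N$ and $\kappa=k$. If $2k<n$, then $\beta_y\neq0$.
\end{lemma}

\begin{proof}
If $\kappa<k$, then $\dim Y<\dim(F_0\times G)$, so the push-forward vanishes at points. If $\kappa=k$, its value at a point is a non-zero multiple of the degree of $(e_0,e_1)$. By (\ref{taut}), $e_0^*x_{F_0}^{k-1}$ is non-zero on a fibre of $e_1$, so this degree is non-zero.

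Now let $2k<n$, and let $G$ be the second lowest component of $M^{S^1}$. It has $k$ negative weights, and each of them divides $\Delta$. By Lemma \ref{integral} their product is $\pm\Delta^k$. So they all equal $-\Delta$, and $\kappa=k$.
\end{proof}

Suppose that $G$ has the Betti numbers of a projective space. The \textbf{order} of a non-zero class in $H^*_{S^1}(G)=\Q[x_G,t]/(x_G^{k_G})$ is the largest power of $x_G$ dividing it. The zero class has order $k_G$. We let $r_G$ be the multiplicity of the weight $\Delta$ at $F_0$ if $G\subset N$, and we put $r_G=0$ otherwise.

\begin{lemma}\label{high}
Suppose that $2\Delta>a_n-a_0$.
\begin{enumerate}[(a)]
\item If $G\subset N$, then $G$ is the maximum of $N$, the number $\Delta$ is a weight at $F_0$, and
\begin{equation}\label{wall}
\iota=\lambda_G+\#\{\text{weights }u\geq\Delta\text{ at }F_0\}.
\end{equation}
\item If $G$ has the Betti numbers of a projective space, then $\beta_y|_G$ has order $k_G-r_G$. This is at least the number of $j\in I_G$ with $j\geq\iota$.
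\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{standard}(c), $N$ has only two critical levels. The weights $u$ at $F_0$ lie in $[0,2\Delta)$, and the weights $v$ at $G$ lie in $[-\Delta,\Delta)$. They agree modulo $\Delta$, so
$$\iota\Delta=\Gamma(F_0)-\Gamma(G)=\Delta\Big(\sum\lfloor u/\Delta\rfloor-\sum\lfloor v/\Delta\rfloor\Big).$$
This is (\ref{wall}).

(b) We may assume that $G\subset N$. Then $Y$ is the whole reduced space of $N$, and $e_0$ is a bundle with fibre $\CP^{r_G-1}$. The class $\beta_y|_G$ is the push-forward of $\epsilon$ from the fibre over $y$. By (\ref{taut}), $e_1^*x_G$ is $\pm$ the hyperplane class on this fibre. So the lowest term of $\beta_y|_G$ is a non-zero multiple of $x_G^{k_G-r_G}$. Finally, (\ref{wall}) gives $k_G-r_G\geq\lambda_G+k_G-\iota$.
\end{proof}

Note that a weight $u>(a_n-a_0)/2$ at $F_0$ always gives a component $G$ as in (a), with $\Delta=u$. It is the maximum of $N_u(F_0)$.

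\begin{corollary}\label{product}
Suppose that $0\leq2D\leq n$ and $\beta=cx^D$; the latter holds for some $c$ whenever $2D<n$. Suppose that, for each $j\geq\iota$, we have $2a_j>a_0+a_n$ and the component at level $a_j$ has the Betti numbers of a projective space. Then $\beta_y=c\prod_{j\geq\iota}\ell_j$.
\end{corollary}

\begin{proof}
The class $\beta_y-cx^D$ is divisible by $t$, so $\beta_y$ is a homogeneous polynomial of degree $D$ in $x$ and $t$. By Lemma \ref{high}(b) it is divisible by the stated product, which also has degree $D$.
\end{proof}

The following lemma will rule out the equality case of Theorem \ref{ineq}.

\begin{lemma}\label{square}
If $\beta\neq0$, $2D<n$ and $D\leq\min(k,k')$, then $D\leq1$.
\end{lemma}

\begin{proof}
Assume that $D\geq2$, and normalize $H$ so that $a_0=-A$ and $a_n=A$. By Corollary \ref{product}, $\beta_y=c\ell_n^D$ with $c\neq0$. So the weight $2A$ has multiplicity $r=k'-D$ at $F_0$. Likewise $-2A$ has multiplicity $r'=k-D$ at $F_n$.

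Either $r=r'=0$, or the space $Y$ for $G=F_n$ is a projective bundle over both $F_0$ and $F_n$. In the latter case $\chi(Y)=kr=k'r'$. In both cases it follows that $k=k'$.

Write $x_0$ and $x_n$ for the classes of $\omega$ on $F_0$ and $F_n$. If $r=0$, then $B|_{F_0\times F_n}=0$. If $r>0$, then $(e_0,e_1)_*1$ has degree $2D$, so $B|_{F_0\times F_n}$ is a non-zero constant multiple of it. In either case this restriction does not involve $t$.

Since $2D<n$, the class $B$ is a homogeneous polynomial $B(u,v,t)$ in $u=x\otimes1$, $v=1\otimes x$ and $t$. Since $D\leq k$, we conclude that the polynomial $B(x_0+At,x_n-At,t)$ does not involve $t$. So $B$ is annihilated by $\partial_t+A(\partial_u-\partial_v)$. By symmetry it is annihilated by $\partial_t-A(\partial_u-\partial_v)$ as well. Hence $B=c(u+v)^D$.

If $r>0$, then $\dim H^{2r}(Y)\leq r$, so some non-zero form $g(x_0,x_n)$ of degree $r$ pulls back to zero on $Y$. If $r=0$, put $g=1$. In both cases $g\cdot(x_0+x_n)^D$ vanishes on $F_0\times F_n$ and has degree $k$. It is therefore a non-zero linear combination of $x_0^k$ and $x_n^k$. No such combination is divisible by $(x_0+x_n)^2$, a contradiction.
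\end{proof}

\section{Proof of Theorem \ref{ineq}(a)}\label{typeA}

Here the action is of type A. We first use $p_1$ to get a rough bound on $D$. Lines then produce an isotropy submanifold joining $F$ to both extrema, and a second use of $p_1$ gives the sharp bound.

We normalize $H$ so that $a_F=0$. After reversing the action if necessary, we may assume that $A:=|a_0|\geq a_n$.

\begin{lemma}\label{symmetric}
The non-zero weights at $F$ have the form $\pm w_1,\dots,\pm w_\lambda$ with $w_i>0$, and
$$\sum_iw_i\leq\sum_{j<\lambda}|a_j|,\qquad\sum_iw_i\leq\sum_{j>n-\lambda}a_j.$$
\end{lemma}

\begin{proof}
Fix $w\geq1$ and put $N=N_w(F)$. Let $\kappa_+$ and $\kappa_-$ be the numbers of positive and negative weights at $F$ divisible by $w$. By Poincar\'e duality,
$$b_{f+2\kappa_+}(N)=b_{f+2\kappa_-}(N)\geq b_f(F)>n.$$
There are at most $2\lambda+1\leq n$ fixed components. If $\kappa_+\neq\kappa_-$, each contributes at most $1$ to the left-hand side, which is impossible. So $\kappa_+=\kappa_-$ for every $w$, and the weights are symmetric.

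Lemma \ref{standard}(b) and (c), applied to $N$, give $\#\{i:w\mid w_i\}\leq\#\{j<\lambda:w\mid a_j\}$. Multiply by Euler's function $\varphi(w)$ and sum over $w$. This gives the first inequality, and the second is proved in the same way.
\end{proof}

So (\ref{sums}) becomes $\Gamma(G)=-\iota a_G$, with $\rho_0=2\sum w_i^2$. Eliminating $\rho_1$ gives
\begin{equation}\label{ends}
a_nQ(F_0)+AQ(F_n)=(A+a_n)(\rho Aa_n+\rho_0).
\end{equation}

\begin{lemma}\label{pone}
Let $W\geq\max w_i$, and suppose that $N_W(F)$ contains fixed components $G_-$ and $G_+$ at the levels $-W$ and $W$. Let $\sigma_-$ be the sum of $u-W$ over the weights $u>W$ at $G_-$. Let $\sigma_+$ be the sum of $|u|-W$ over the weights $u<-W$ at $G_+$. Then
$$(E-D)W\leq2\sum_iw_i-\sigma_--\sigma_+ .$$
In particular $E-D\leq2\lambda$.
\end{lemma}

\begin{proof}
Put $\phi(u)=u(u-W)$. Suppose that $u\equiv v\pmod W$ and $|v|\leq W$. The residue $\bar u\in[0,W)$ satisfies $\phi(\bar u)=v^2-W|v|$, and $\phi(u)\geq\phi(\bar u)$. If $u=\bar u+jW>W$, then more precisely
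$$\phi(u)-\phi(\bar u)=jW\big(2\bar u+(j-1)W\big)\geq2W(u-W).$$
Match the weights $u$ at $G_-$ with the weights $v$ at $F$, and sum. This gives
$$Q(G_-)-W\Gamma(G_-)\geq\rho_0-2W\sum w_i+2W\sigma_- .$$
The left-hand side equals $(\rho-\iota)W^2-\rho_1W+\rho_0$. The same argument at $G_+$ gives the same inequality with $\sigma_+$ in place of $\sigma_-$ and $-\rho_1$ in place of $\rho_1$. Add the two inequalities and use $\iota-\rho=E-D$.
\end{proof}

\begin{lemma}\label{join}
If $D\leq\lambda+f$, then $a_n=A$, and $N_A(F)$ contains $F_0$ and $F_n$. If $D\leq\lambda$, then moreover $\beta_y=c\prod_{j\geq\iota}\ell_j$ with $c\neq0$.
\end{lemma}

\begin{proof}
Since $k\leq\lambda<n/2$, Lemma \ref{nonzero} gives $\beta_y\neq0$; in particular $D\geq0$. Lemma \ref{high} applies to every upper component. If $D\leq\lambda$, then Corollary \ref{product} gives the stated formula, and so $\beta_y|_F\neq0$.

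If $D>\lambda$, then $\beta_y$ vanishes on all upper components by Lemma \ref{high}(b). Every lower component has at least $\lambda+f+1$ positive weights. By equivariant Morse theory for $-H$, a non-zero class vanishing on $F$ and on the upper components has degree at least $2(\lambda+f+1)>2D$. So again $\beta_y|_F\neq0$.

By Proposition \ref{lines}(b), $F_0\subset N_A(F)$. Thus $F$ has a weight divisible by $A$, and by Lemma \ref{symmetric} it has a positive one. So $N_A(F)$ has a fixed component at a level at least $A$. This component must be $F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}(a)]
Assume that $E\geq3D$. We must show that $E=3D$ and $D\leq1$.

We first show that $D\leq\lambda+f$. Let $W=\max w_i$, so that $W\leq a_n$. If $W>A/2$, then the extrema of $N_W(F)$ lie at the levels $\pm W$, and Lemma \ref{pone} gives $2D\leq E-D\leq2\lambda$. If $W\leq A/2$, then $\rho_0\leq2\lambda W^2\leq\lambda Aa_n$. The left-hand side of (\ref{ends}) is positive, so $\rho>-\lambda$. Hence
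$$3D\leq E<n+1+\lambda=3\lambda+f+1,$$
and again $D\leq\lambda+f$.

By Lemma \ref{join}, we may now apply Lemma \ref{pone} with $W=A$, $G_-=F_0$ and $G_+=F_n$. This gives $D\leq\lambda$. So $\beta_y=c\prod_{j\geq\iota}\ell_j$ with $c\neq0$.

Let $G$ be an upper component. Comparing this formula with Lemma \ref{high}(b), we see that $r_G$ is the number of $j\in I_G$ with $j<\iota$. So $A+a_G$ occurs that many times as a weight at $F_0$. Since $a_n=A$, the same reasoning applies to the reversed action. Therefore
$$\sigma_-\geq\sum_{n-\lambda<j<\iota}a_j,\qquad\sigma_+\geq\sum_{D\leq j<\lambda}|a_j| .$$
Lemmas \ref{pone} and \ref{symmetric} now give
$$(E-D)A\leq\sum_{j\geq\iota}a_j+\sum_{j<D}|a_j|\leq2DA .$$
So $E=3D$, and all $2D$ terms of the two sums equal $A$. This means that $D\leq\min(k,k')$, and Lemma \ref{square} gives $D\leq1$.
\end{proof}

\section{Proof of Theorem \ref{ineq}(b)}\label{typeB}

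Now the action is of type B, with $n=2m\geq4$ and $D\leq2$. We assume that $b_n(M)\geq n+3$ and derive a contradiction. We show that almost all middle points lie halfway between the extrema, and then we count them. Normalize $H$ so that $a_0=-A$ and $a_n=A$.

\emph{Step 1: $\beta$ is a multiple of $x^D$.} This is automatic unless $n=4$ and $D=2$. In that case let $\alpha\in H^4(M)$ satisfy $x\alpha=0$. The quantum product is then $x*\alpha=q\int_M\beta\alpha$, where $q$ has degree $6$. The product is associative and commutative \cite[Chapter 11]{MS}, so for any two such classes
$$\Big(\int_M\beta\alpha\Big)\alpha'=\Big(\int_M\beta\alpha'\Big)\alpha .$$
These classes form a space of dimension $b_4(M)-1\geq2$. So $\beta$ is orthogonal to all of them, and hence is a multiple of $x^2$.

\emph{Step 2: after possibly reversing the action, $a_{n-1}>0$ and $\beta_y\neq0$.} If $a_1\geq0$, then $F_0$ is a point and $a_{n-1}>0$, so Lemma \ref{nonzero} applies. The case $a_{n-1}\leq0$ is symmetric. We may therefore assume that $a_1<0<a_{n-1}$, and by Lemma \ref{nonzero} we may also assume that $k,k'\geq m$.

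Let $U$ be the largest absolute value of a weight at $F_0$ or $F_n$, and suppose that it is attained at $F_0$. Each extremum has at most $m+1$ non-zero weights, so
$$2A(m+1)\leq2A\iota=\Gamma(F_0)-\Gamma(F_n)\leq2(m+1)U .$$
If $U>A$, then $\beta_y$ is non-zero on the maximum of $N_U(F_0)$ by Lemma \ref{high}(b).

Otherwise equality holds throughout. Then $k=m$, and all non-zero weights at $F_0$ equal $A$, so $N_A(F_0)=M$. A middle point then lies at level $0$ and has index $k$. By Lemma \ref{nonzero}, $\beta_y$ is non-zero there.

\emph{Step 3: all but at most two middle points lie at level $0$.} By Corollary \ref{product}, $\beta_y=c\prod_{j\geq\iota}\ell_j$ with $c\neq0$. This class is non-zero at every middle point $p$. By Lemma \ref{nonzero}, $p$ lies in $N_{A+a_p}(F_0)$ and has index $k$ there. In particular $k\leq m$.

Suppose that $p$ and $p'$ are distinct middle points with $0<a_p\leq a_{p'}$. Each is the maximum of its isotropy submanifold, so $a_p<a_{p'}$. Both have index $m$ in $M$. By (\ref{wall}), $F_0$ has as many weights $\geq A+a_p$ as it has weights $\geq A+a_{p'}$. This is false, since $A+a_p$ is a weight at $F_0$. So at most one middle point has $a_p>0$.

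There are at least five middle points, so one of them has $a_p\leq0$, and hence $a_1<0$. Since $\beta\neq0$, the same argument applies to the reversed action. So at most one middle point has $a_p<0$, and $k'\leq m$.

\emph{Step 4: counting.} Let $s\geq1$ be the number of middle points at level $0$. The fixed components of $N=N_A(F_0)$ are these $s$ points together with $F_0$ and $F_n$. At each of the points, $N$ has $k$ weights equal to $-A$ and $k'$ weights equal to $A$. So $\dim N=k+k'$. The normal bundle of $F_0$ in $N$ has rank $k'+1$. Of its weights, $r=r_{F_n}$ equal $2A$ and the others equal $A$.

We compute $\int_Nx^{k+k'}$ by localization \cite{AB} in two ways. The class $\ell_0^k\ell_n^{k'}$ is supported on the $s$ points, and each contributes $1$. The class $\ell_0^{k-1}x\,\ell_n^{k'}$ is supported on $F_0$. By Lemma \ref{integral} we have $\int_{F_0}x_{F_0}^{k-1}=1$, so this class integrates to $2^{k'-r}$. By Lemma \ref{high}(b), $k'-r$ is the order of $\beta_y|_{F_n}$. Thus
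$$s=2^{\min(D,k')}\leq4,$$
and by symmetry $s=2^{\min(D,k)}$ as well.

By Lemma \ref{structure} and Step 3, $b_n(M)\leq s+4\leq8$. This is a contradiction if $n\geq6$, and also if $n=4$ and $s\leq2$. If $n=4$ and $s=4$, then $k=k'=2$, so the two exceptional components of Lemma \ref{structure} do not occur. Then $b_4(M)\leq6$, which is again a contradiction. \qed

\section{Applications to complete intersections}

In this section $M$ is as in Theorem \ref{main}, and we suppose that $X$ is neither a projective space nor a quadric. Then $E\geq6$, and $b_n(M)>n$ by Lemma \ref{betti}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{todd} it suffices to exclude $\iota\geq\iota_X$. If this inequality holds, then
$$3D\leq3\sum(d_i-1)\leq\sum(d_i^2-1)=E .$$
For an action of type A, Theorem \ref{ineq}(a) gives $E=3D\leq3$, which is false. For an action of type B, Theorem \ref{lw} gives $X=X_n(2,2)$. Then $\iota\geq n-1$ and $b_n(M)=n+4$, which contradicts Theorem \ref{ineq}(b).
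\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
In case (a) we have $\iota\geq\iota_X$, which we have just excluded.

By Lemma \ref{structure}, each extremum has the Betti numbers of a projective space. If it has dimension at most $2$, its Todd genus is $1$; in dimension $2$ this is the formula $\Td=(\chi+\sigma)/4$. So (b) follows from Lemma \ref{standard}(d) and Theorem \ref{main}. If $n\leq5$, then $k\leq3$ by Lemma \ref{structure}, and so (c) follows from (b).

In case (d) we have $n\geq4E$, and the action is of type A by Theorem \ref{lw}. We use the notation of Section \ref{typeA}.

\emph{Step 1: $D\leq\lambda+f$.} Suppose instead that $\iota\leq\lambda$. A weight greater than $A$ at $F_0$ would lead to an upper component, contradicting (\ref{wall}). A weight of absolute value greater than $(A+a_n)/2$ at $F_n$ would lead to a lower component, contradicting (\ref{wall}) for the reversed action. So
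$$Q(F_0)\leq\iota A^2,\qquad Q(F_n)\leq\iota a_n(A+a_n)/2 .$$
Now (\ref{ends}) gives $\rho<3\iota/2<3n/4$. Hence $E>n/4$, a contradiction.

By Lemma \ref{join}, $a_n=A$, and the fixed components of $N=N_A(F)$ are $F_0$, $F$ and $F_n$. Let $\kappa\leq k$ be the multiplicity of the weight $-A$ at $F$.

\emph{Step 2: $D\leq\lambda$.} Suppose that $D>\lambda$. By (\ref{wall}), all weights at the two extrema have absolute value at most $A$. So $Q(F_0)$ and $Q(F_n)$ are at most $\iota A^2$, and (\ref{ends}) gives $\rho<\iota$. Hence $\lambda<D<E\leq n/4$, and so $2\lambda<f$.

Let $\nu_w$ be the part of the normal bundle of $F$ with weight $-w$. By Lemma \ref{integral}, its Chern classes are integer multiples of powers of $x_F$, and
$$\prod_{w>0}e(\nu_w)=\pm\prod_{j<\lambda}(x_F+a_jt).$$
Both sides have degree $\lambda\leq f$, so this is an identity of polynomials. The class $e(\nu_w)$ is a monic polynomial in $-wt$ with coefficients in $\Z[x_F]$. So it is divisible by $x_F-At$ only if $w/A$ is an algebraic integer, that is, only if $w=A$. It follows that $(x_F-At)^k$ divides $e(\nu_A)$, and hence $\kappa=k$.

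Thus $\dim N=f+2k$, and $F_0$ has $f+k+1$ weights equal to $A$. Compare the weights $u$ at $F_0$ and $v$ at $F$ modulo $A$:
$$\iota=\sum\lfloor u/A\rfloor-\sum\lfloor v/A\rfloor=(f+k+1)+(\lambda-k).$$
This says that $D=\lambda$, a contradiction.

\emph{Step 3: conclusion.} By Lemmas \ref{join} and \ref{nonzero}, applied to the action and to its reverse, $k=\kappa=k'$. If $D\leq k$, then Lemma \ref{square} gives $D\leq1$. Theorem \ref{ineq}(a) then gives $E\leq3$, which is false.

So $D>k$. Then $\beta_y|_{F_n}=0$, and $2A$ is not a weight at $F_0$ by Lemma \ref{high}(b). The normal bundle $\nu$ of $F_0$ in $N$ therefore has rank $f+k+1$, and all of its weights equal $A$.

The class $x^{f+1}\ell_n^k$ vanishes on $F$ and $F_n$, so on $N$ it is a multiple of the Thom class of $\nu$. Restricting to $F_0$ and setting $At=1$ gives
$$c(\nu)=(1+x_{F_0})^{f+1}(1+x_{F_0}/2)^k .$$
So $(1+x_{F_0}/2)^k$ is an integral class. Since $\int_{F_0}x_{F_0}^{k-1}=1$, the number $k/2^{k-1}$ is an integer. Hence $k\leq2$, and we are in case (b).
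\end{proof}

\appendix

\section{The equivariant class of lines}

Here we prove Proposition \ref{lines}. An invariant almost complex structure need not be regular. We therefore use a finite-dimensional invariant family of perturbations, a standard device which is especially simple here because there is no bubbling.

\subsection{Construction}

Fix an invariant compatible almost complex structure $J$. No non-constant holomorphic sphere has area less than one. So lines are simple, and by Gromov compactness the unparametrized lines form a compact space as $J$ ranges over a compact set.

At a simple curve, the variations of $J$ span the cokernel of the linearized Cauchy--Riemann operator \cite[Section 3.2]{MS}. By the Peter--Weyl theorem, the variations lying in finite-dimensional $S^1$-invariant subspaces are dense. By compactness, a single such subspace $V$ spans the cokernel at every $J$-line.

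Exponentiating gives an equivariant family $J_v$ of compatible structures with $J_0=J$, where $v$ ranges over a small invariant open ball $V'\subset V$. If this ball is small enough, the space $\mathcal L$ of pairs consisting of $v\in V'$ and an unparametrized $J_v$-line is a smooth oriented $S^1$-manifold. It has real dimension $2(n+\iota-3)+\dim V$, and the projection $\pi:\mathcal L\to V'$ is proper.

Let $\mathcal C\to\mathcal L$ be the fibre square of the universal sphere bundle, and let $\operatorname{ev}:\mathcal C\to M\times M$ be the evaluation map. Let $\tau$ be the equivariant Thom class of $V$, with compact support in $V'$. We define
$$B=\operatorname{ev}_*\pi^*\tau .$$
This class has degree $4n-2(n+\iota-1)=2D$, and it is symmetric. Non-equivariantly, $\tau$ is dual to a regular value $v$ of $\pi$, and for such a value $J_v$ is regular for lines. This proves (a).

\subsection{Localization}

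Let $Z$ be the part of $\mathcal C^{S^1}$ which maps to $F_0\times G$, and let $V'_0=V'\cap V^{S^1}$. Write $\nu$ for normal bundles. The localization theorem \cite{AB} gives
\begin{equation}\label{loc}
\frac{B|_{F_0\times G}}{e(\nu_{F_0\times G})}=(\operatorname{ev}|_Z)_*\frac{\pi^*\tau|_Z}{e(\nu_Z)} .
\end{equation}

A point of $Z$ consists of $v\in V'_0$ and an invariant $J_v$-line with two fixed marked points, one mapping to $F_0$ and the other to $G$. The line is simple, so the circle acts on its domain. This action is non-trivial because $G\neq F_0$. It is therefore a rotation about the marked points, with some speed $w$. The area of the line is then $\Delta/w$, so $w=\Delta$. The line thus lies in $N=N_\Delta(F_0)$, and it is the closure of the orbit of a gradient trajectory. If $G\not\subset N$, then $Z$ is empty, which proves (b).

Suppose that $G\subset N$, and let $v\in V'_0$. Every descending trajectory from $G$ in $N$ ends on $F_0$. Its orbit is a $J_v$-holomorphic cylinder with isotropy $\Z_\Delta$ and area one, which extends to a line by removal of singularities. So the fibre of $Z$ over $v$ is the space $Y$ for the metric defined by $J_v$.

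Descending manifolds depend continuously on the metric. Sending a line to its intersection with a level set just below $G$ therefore gives a homeomorphism $Z\cong V'_0\times Y$ over $V'_0$.

The restriction of $\tau$ to $V'_0$ is the product of the Thom class of $V^{S^1}$ with the Euler class of $V/V^{S^1}$. So (\ref{loc}) becomes
$$B|_{F_0\times G}=(e_0,e_1)_*\epsilon,\qquad\epsilon=\pm\,\frac{(e_0,e_1)^*e(\nu_{F_0\times G})\cdot e(V/V^{S^1})}{e(\nu_Z)|_Y}.$$
Each of these Euler classes belongs to a bundle with no zero weights, and so is a homogeneous unit of $H^*(Y)[t,t^{-1}]$. This proves (c). \qed

\begin{thebibliography}{HLLS}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, Topology 23 (1984), 1--28.

\bibitem[B]{B} O. Benoist, S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses, J. London Math. Soc. 87 (2013), 138--156.

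\bibitem[DW]{DW} A. Dessai and M. Wiemeler, Complete intersections with $S^1$-action, Transform. Groups 22 (2017); arXiv:1108.5327.

\bibitem[HLLS]{HLLS} F. Han, P. Li, K. Liu and Y. Shen, Compact Lie group actions on Calabi--Yau and canonically polarized manifolds, arXiv:2612.03214.

\bibitem[Ha]{Ha} A. Hattori, $S^1$-actions on unitary manifolds and quasi-ample line bundles, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984), 433--486.

\bibitem[HBJ]{HBJ} F. Hirzebruch, T. Berger and R. Jung, Manifolds and Modular Forms, Vieweg, 1992.

\bibitem[JT]{JT} D. Jang and S. Tolman, Hamiltonian circle actions on eight dimensional manifolds with minimal fixed sets, arXiv:1408.6580.

\bibitem[Ki]{Ki} F. Kirwan, Cohomology of Quotients in Symplectic and Algebraic Geometry, Princeton University Press, 1984.

\bibitem[Ko]{Ko} M. Kontsevich, Enumeration of rational curves via torus actions, in The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995.

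\bibitem[Li]{Li} H. Li, Hamiltonian circle actions with minimal isolated fixed points, arXiv:1407.1948.

\bibitem[LT]{LT} H. Li and S. Tolman, Hamiltonian circle actions with minimal fixed sets, Internat. J. Math. 23 (2012); arXiv:0905.4049.

\bibitem[LW]{LW} A. Libgober and J. Wood, On the topological structure of even-dimensional complete intersections, Trans. Amer. Math. Soc. 267 (1981), 637--660.

\bibitem[L1]{L1} N. Lindsay, Hamiltonian circle actions on complete intersections, arXiv:2008.00839.

\bibitem[L2]{L2} N. Lindsay, Cohomological localization for Hamiltonian $S^1$-actions and symmetries of complete intersections, arXiv:2405.03424.

\bibitem[MS]{MS} D. McDuff and D. Salamon, $J$-holomorphic Curves and Symplectic Topology, 2nd edition, American Mathematical Society, 2012.

\bibitem[MT]{MT} D. McDuff and S. Tolman, Topological properties of Hamiltonian circle actions, arXiv:math/0404338.

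\bibitem[S]{S} S. Sabatini, On the Chern numbers and the Hilbert polynomial of an almost complex manifold with a circle action, Commun. Contemp. Math. 19 (2017).

\bibitem[T]{T} S. Tolman, On a symplectic generalization of Petrie's conjecture, Trans. Amer. Math. Soc. 362 (2010), 3963--3996.

\end{thebibliography}

\end{document}
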